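# The exact hypothesis of the random Grobman–Hartman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Dragičević linearized random perturbations of a linear cocycle that take values in an invariant subbundle carrying a tempered exponential dichotomy. We replace this sufficient condition by a necessary and sufficient one. Over a non-atomic ergodic base and on a separable Hilbert space, linearization holds if and only if every tempered additive forcing has a tempered stationary response. On every separable Banach space, the same condition characterizes linearization after multiplication by a shift, and the dichotomy characterizes unique linearization. No invertibility, integrability or compactness is assumed. We also find the optimal Lipschitz threshold in their theorem.

## 1. Setting and results

### 1.1 Definitions

Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of a complete probability space $(\Omega,\mathbb P)$. Assertions about $\omega$ hold on an invariant set of full measure. A random variable $\varphi\ge0$ is *tempered* if $\log^+\varphi(\sigma^n\omega)=o(|n|)$.

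Let $X$ be a Banach space, regarded as real. An $X$-valued map is *measurable* if it is an a.e. limit of simple functions, and sequence-valued maps are treated coordinatewise. A family of maps $(\Phi_\omega)$ is *measurable* if $\Phi_\omega(x(\omega))$ is measurable for every measurable selection $x(\omega)$ from its domains. For continuous maps of a separable $X$, these are the usual notions.

Fix a measurable family $A(\omega)$ of bounded operators on $X$, generating the cocycle $\mathcal A(\omega,n)$. Fix also closed subspaces $U(\omega)$ with $A(\omega)U(\omega)\subset U(\sigma\omega)$. They need not be complemented, and nothing is assumed about the "central" quotient $X/U$. A *section* is a measurable map $u$ with $u(\omega)\in U(\omega)$.

A *perturbation* is a measurable family of Lipschitz maps $f_\omega:X\to U(\sigma\omega)$ with $\|f_\omega\|_\infty$ bounded by a tempered variable. It is *$(c,K)$-small* if $\operatorname{Lip}f_\omega\le c/K(\sigma\omega)$. Its space of complete orbits is
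$$\mathcal O_f(\omega)=\{x\in X^{\mathbb Z}:x_{n+1}=A(\sigma^n\omega)x_n+f_{\sigma^n\omega}(x_n)\text{ for all }n\},$$
with the product topology. Let $(\Sigma x)_n=x_{n+1}$.

A *conjugacy* from $f$ to $g$ is a measurable family of homeomorphisms $H_\omega:\mathcal O_f(\omega)\to\mathcal O_g(\omega)$, $x\mapsto\tilde x$, such that $H_{\sigma\omega}\Sigma=\Sigma H_\omega$ and, for some tempered $T$,
$$\tilde x_0-x_0\in U(\omega),\qquad|\tilde x_0-x_0|\le T(\omega).\tag{1}$$
Suppose $A+f$ and $A+g$ have continuous measurable inverses, which is how invertibility is used in [BD]. Then $x\mapsto x_0$ identifies both orbit spaces with $X$, and a conjugacy is exactly a family as in [BD, Theorem 1]:
$$H_{\sigma\omega}\circ(A(\omega)+f_\omega)=(A(\omega)+g_\omega)\circ H_\omega .$$

For $\mu>0$, let $E_\mu$ be the Banach space of sequences with $\|x\|_\mu=\sum_ne^{-\mu|n|}|x_n|<\infty$. Put $W_\mu=\ell^1(\mathbb N,E_\mu)$. Acting on each component, $\Sigma$ is an invertible bounded operator on $W_\mu$. A *stable conjugacy* is a measurable family of homeomorphisms
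$$\mathcal O_f(\omega)\times W_\mu\to\mathcal O_g(\omega)\times W_\mu,\qquad(x,w)\mapsto(\tilde x,\tilde w),$$
that intertwines $\Sigma\times\Sigma$ and satisfies (1).

We call $(A,U)$ *linearizable* if, for some $c>0$ and some tempered $K\ge1$, any two $(c,K)$-small perturbations are conjugate. It is *uniquely linearizable* if these conjugacies are a.e. unique. It is *stably linearizable* if the definition holds with stable conjugacies, for some $\mu$.

We call $(A,U)$ *admissible* if, for every tempered section $z$, the equation
$$u(\sigma\omega)=A(\omega)u(\omega)+z(\sigma\omega)\tag{2}$$
is solved by some tempered section $u$. It is *uniquely admissible* if $u$ is a.e. unique.

Write $(L_\omega x)_n=x_n-A(\sigma^{n-1}\omega)x_{n-1}$, and let $\delta_mv$ be the sequence equal to $v$ at $m$ and zero elsewhere. Let $K\ge1$ be tempered and $\lambda>0$. A *Green kernel* with constants $(K,\lambda)$ consists of measurable families of continuous, possibly nonlinear, maps $G_n(\omega):U(\omega)\to U(\sigma^n\omega)$ such that $G(\omega)v=(G_n(\omega)v)_{n\in\mathbb Z}$ satisfies
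$$L_\omega G(\omega)v=\delta_0v,\qquad|G_n(\omega)v|\le K(\omega)e^{-\lambda|n|}|v|.\tag{3}$$

A *tempered dichotomy on $U$* is the special case
$$G_n=\mathcal A(\omega,n)P(\omega)\ \ (n\ge0),\qquad G_n=-\mathcal A(\omega,n)(I-P(\omega))\ \ (n<0).\tag{4}$$
Here $P(\omega)$ is a projection of $U(\omega)$ with $A(\omega)P(\omega)=P(\sigma\omega)A(\omega)$, and $A(\omega)$ maps $\ker P(\omega)$ bijectively onto $\ker P(\sigma\omega)$.

### 1.2 Previous results

Random Grobman–Hartman theorems go back to Wanner [W]; see also [BV, ZS]. The result improved here is that of Backes and Dragičević [BD, Theorem 1]. They assume an invariant splitting $X=U\oplus E^c$, a tempered dichotomy on $U$, and invertibility of $A|_{E^c}$, $A+f$ and $A+g$. They obtain a unique conjugacy, and their proof requires $c<e^{-\lambda/2}\tanh(\lambda/4)$. Their Theorem 2 gives Hölder continuity under a further Lipschitz bound that shrinks as $\|f\|_\infty$ and $\|g\|_\infty$ grow.

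For deterministic systems, hyperbolicity has been weakened to generalized dichotomies [BM, BD2] and to conditions on a linear Green function [RS, BDP]. The strongest converse results known to me are the following.

- Messaoudi, Tofanin Neto, Saavedra and Tsokanos [MTST] prove that shadowing is equivalent to strong Lipschitz structural stability for a *single invertible operator* whose unimodular eigenspaces are complemented. This covers Hilbert spaces.
- Dragičević and Pituk [DP] treat sequences of invertible operators on any Banach space, with *uniform* estimates. They prove that shadowing is equivalent to the existence of a continuous homogeneous Green kernel, and to topological stability. The latter provides only a *semiconjugacy*.
- Dragičević, Zhang and Zhou [DZZ] characterize tempered dichotomies of general cocycles by admissibility for several classes of weighted sequences.

### 1.3 New results

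**Theorem 1.** Let $\mathbb P$ be non-atomic and $X$ separable. Suppose $U$ is measurable, meaning that there are sections $e_1,e_2,\dots$ whose values form a dense subset of the closed unit ball of $U(\omega)$.

**(a)** If $X$ is a Hilbert space, then
$$\text{linearizable}\iff\text{admissible}\iff\text{a linear Green kernel exists}.$$

**(b)** For every such $X$,
$$\text{stably linearizable}\iff\text{admissible}\iff\text{a Green kernel exists}.$$

**(c)** For every such $X$,
$$\text{uniquely linearizable}\iff\text{uniquely admissible}\iff\text{a tempered dichotomy on }U\text{ exists}.$$

**Theorem 2.** Let $X$ be any Banach space, with atoms allowed in $\Omega$. Suppose there is a linear Green kernel with constants $(K,\lambda)$.

**(a)** If $c<\tanh(\lambda/2)$, any two $(c,K)$-small perturbations are conjugate. Under a tempered dichotomy on $U$, the conjugacy is unique.

**(b)** The threshold is optimal. For every $\lambda>0$ and every constant $K\ge1$, the conclusion can fail at $c=\tanh(\lambda/2)$, even under all the other hypotheses of [BD].

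**(c)** Suppose also that $A$ is invertible and $\|\mathcal A(\omega,n)\|\le Z(\omega)e^{\rho|n|}$ for $n\in\mathbb Z$, with $Z\ge K$ tempered and $\rho\ge\lambda$. Let $0<\alpha<\lambda/\rho$. There is $c_0>0$, depending only on $\lambda,\rho,\alpha$, such that any two $(c_0,Z)$-small perturbations have a conjugacy on $X$ for which $H_\omega^{\pm1}-\mathrm{Id}$ are globally $\alpha$-Hölder, with tempered constant.

Theorem 1 is the main contribution. Its admissibility hypothesis is purely qualitative: it supplies no splitting, decay rate or norm bound. Theorem 2 adapts the known Green function method and contains [BD, Theorem 1]. Its proof also recovers [BD, Theorem 2].

The proof of Theorem 1(b) gives a result that is, to my knowledge, new even for one operator.

**Corollary 3.** Let $A$ be an invertible operator with the shadowing property on any complex Banach space $X$. There are $\mu,c>0$ such that, for every bounded $f:X\to X$ with $\operatorname{Lip}f\le c$, the maps $(A+f)\times\Sigma$ and $A\times\Sigma$ on $X\times W_\mu$ are topologically conjugate. The conjugacy moves the $X$-coordinate by a bounded amount.

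**Remarks.**

1. Admissibility is strictly weaker than a dichotomy. Over any base, take the standard forward shift on $U=\ell^2(\mathbb Z)$ with weights $2$ at negative indices and $1/2$ elsewhere. Formula (4), with the non-invariant projection onto the nonnegative indices, gives a Green kernel. There are nonzero bounded complete orbits, so there is no dichotomy.
2. A Green kernel writes each vector of $U$ as the sum of a vector with exponentially decaying future and one with exponentially decaying past. So, for matrix cocycles satisfying the two-sided Oseledets theorem, Theorem 1 shows that the bundle $E^s\oplus E^u$ in [BD] cannot be enlarged.
3. Non-atomicity is needed in Theorem 1. Over a single point, $A=-1$ on $U=\mathbb R$ is admissible but not linearizable.
4. I do not know whether the shift factor can be removed on general Banach spaces. Corollary 3 answers only a stabilized form of the question whether shadowing implies structural stability [MTST, Question 1.1].

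## 2. Preliminaries

When $\omega$ is fixed, write $L=L_\omega$, $U_n=U(\sigma^n\omega)$, and $\varphi_n=\varphi(\sigma^n\omega)$ for a random variable $\varphi$. A *$U$-sequence* is a sequence $y$ with $y_n\in U_n$. Note that $\Sigma L_\omega=L_{\sigma\omega}\Sigma$.

For $\varphi\ge0$ put $\varphi^{[\varepsilon]}(\omega)=\sup_ne^{-\varepsilon|n|}\varphi_n$. Then $\varphi$ is tempered exactly when $\varphi^{[\varepsilon]}<\infty$ a.e. for all $\varepsilon>0$. In that case $\varphi^{[\varepsilon]}$ is tempered, because
$$\varphi^{[\varepsilon]}(\sigma^n\omega)\le e^{\varepsilon'|n|}\varphi^{[\varepsilon']}(\omega)\qquad(0<\varepsilon'\le\varepsilon).$$
Hence $\sum_ne^{-\varepsilon|n|}\varphi_n$ is tempered too.

Call $C\subset\Omega$ *$N$-separated* if $C\cap\sigma^nC=\emptyset$ for $1\le n\le N$. If $\mathbb P$ is non-atomic, every set $B$ of positive measure has an $N$-separated subset of positive measure. Indeed, choose $B'\subset B$ with $0<\mathbb P(B')<1/N$. By Kac's formula, the first return time to $B'$ exceeds $N$ on a subset of $B'$ of positive measure, and that subset is $N$-separated.

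## 3. From admissibility to a Green kernel

**Proposition 4.** Under the assumptions of Theorem 1, admissibility implies that a Green kernel exists. If $X$ is a Hilbert space, the kernel can be chosen linear.

The idea is to test (2) against rare, exponentially large impulses, placed at many time scales at once. Steps 3 and 4 use selection followed by successive correction; a related scheme appears in a uniform setting in [Ti].

**Step 1: an estimate in probability.** Give the space $\mathcal T$ of tempered sections, modulo null sets, the invariant metric defined by
$$\|u\|_{\mathcal T}=\sum_{j\ge1}2^{-j}\,\mathbb E\min\{1,|u|^{[1/j]}\}.$$
This makes $\mathcal T$ a topological vector space. It is complete: if $\sum_k\|u_k\|_{\mathcal T}<\infty$, then $\sum_k|u_k|^{[1/j]}<\infty$ a.e. for every $j$, so $\sum_ku_k$ converges in $\mathcal T$.

Convergence in $\mathcal T$ implies a.e. convergence along a subsequence. So the pairs $(u,z)$ satisfying (2) form a closed subspace of $\mathcal T^2$. By admissibility, its projection to the second factor is onto. A continuous linear surjection between complete metrizable vector spaces is open [R, §§2.11–2.12].

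Every neighbourhood of zero in $\mathcal T$ contains a set $\{z:\mathbb P(|z|^{[\varepsilon]}>\tau)\le\tau\}$. After rescaling, we obtain $\varepsilon,\tau\in(0,1)$ and $M=1/\tau$ such that, for $z\in\mathcal T$,
$$\mathbb P(|z|^{[\varepsilon]}>1)\le\tau\ \Longrightarrow\ \text{(2) has a solution with }\mathbb P(|u|^{[1]}>M)\le\tfrac18.\tag{5}$$
Put $\gamma=\varepsilon\tau/4$. Choose an integer $\ell_0\ge1/\tau$ such that, for all $\ell\ge\ell_0$,
$$2\ell Me^{-\ell}+2Me^{-\gamma\ell}<1,\qquad\sqrt{4\ell+1}\le\tfrac12e^{\gamma\ell/2}.\tag{6}$$

**Step 2: almost every point has a good scale.** Let $V_\ell(\omega)$ be the space of $U$-sequences supported in $-\ell\le n<\ell$. For $y\in V_\ell(\omega)$ and $v\in U(\omega)$, define
$$J_\ell(y,v)=e^{-2\ell}\sum_n|y_n|+e^{\gamma\ell}\sum_n|(Ly-\delta_0v)_n|.$$
Call $y\in V_\ell(\omega)$ *elementary* if its entries have the form $ke_i(\sigma^n\omega)$ with $k\in\mathbb Z$. The elementary sequences form a countable measurable family that is dense in $V_\ell(\omega)$.

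Let $B_\ell$ be the set of $\omega$ for which $\inf_yJ_\ell(y,e_j(\omega))\ge1$ for some $j$. It is measurable, since the infimum can be taken over elementary sequences. On $B_\ell$, let $v_\ell(\omega)=e_j(\omega)$ for the least such $j$.

We claim that
$$\mathbb P\Big(\bigcup_{\ell\ge\ell_0}\ \bigcup_{|n|\le\ell}\sigma^nB_\ell\Big)\le\tfrac78.\tag{7}$$

The proof is a Vitali covering argument. Fix $\ell_1\ge\ell_0$. For $\ell=\ell_1,\ell_1-1,\dots,\ell_0$, choose by exhaustion a measurable set $C_\ell\subset B_\ell$, maximal modulo null sets subject to the sets
$$\sigma^nC_k\qquad(\ell\le k\le\ell_1,\ |n|\le k)$$
being pairwise disjoint. Up to a null set,
$$B_\ell\subset\bigcup_{\ell\le k\le\ell_1}\ \bigcup_{|n|\le2k}\sigma^nC_k.\tag{8}$$
Otherwise a $2\ell$-separated subset of the remainder, of positive measure, could be added to $C_\ell$. Disjointness gives $\sum_\ell2\ell\,\mathbb P(C_\ell)\le1$.

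Define a bounded section by $z=e^{2\gamma\ell}v_\ell$ on $C_\ell$ and $z=0$ elsewhere. If $|z|^{[\varepsilon]}(\omega)>1$, then $\sigma^n\omega\in C_\ell$ for some $\ell$ and some $|n|<\tau\ell/2$. There are at most $\tau\ell+1\le2\tau\ell$ such integers $n$. Thus $\mathbb P(|z|^{[\varepsilon]}>1)\le\tau$. Take $u$ from (5), and let $F=\{|u|^{[1]}>M\}$.

Let $\omega\in C_\ell$, and suppose there are $-\ell\le a<0<b\le\ell$ with $\sigma^a\omega,\sigma^b\omega\notin F$. Put
$$y_n=e^{-2\gamma\ell}u(\sigma^n\omega)\quad(a\le n<b),\qquad y_n=0\quad\text{otherwise}.$$
Every $n\in[a,b]$ is within $\ell$ of $a$ or $b$, so $|y_n|\le Me^\ell$. By disjointness, $z(\sigma^n\omega)=0$ for $0<|n|\le\ell$. Hence
$$Ly-\delta_0v_\ell(\omega)=e^{-2\gamma\ell}\big(\delta_au(\sigma^a\omega)-\delta_bu(\sigma^b\omega)\big).$$
Now (6) gives $J_\ell(y,v_\ell(\omega))<1$, contradicting the choice of $v_\ell$.

Therefore at least $\ell$ of the points $\sigma^n\omega$, $|n|\le\ell$, lie in $F$. Integrating over $C_\ell$ and using disjointness,
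$$\sum_\ell\ell\,\mathbb P(C_\ell)\le\mathbb P(F)\le\tfrac18.$$
By (8), the part of the union in (7) with $\ell\le\ell_1$ has measure at most $\sum_k(6k+1)\mathbb P(C_k)\le7/8$. Letting $\ell_1\to\infty$ proves (7).

Let $\Omega_0$ be the complement of the union in (7). Let $r(\omega)$ be the least $\ell\ge\ell_0$ such that $\sigma^n\omega\in\Omega_0$ for some $|n|\le\ell$. By Birkhoff's theorem, visits to $\Omega_0$ have a positive limiting frequency in both time directions, so the gap between visits near time $n$ is $o(|n|)$. Consequently
$$e^{r}\text{ is tempered},\qquad\omega\notin B_{r(\omega)}.\tag{9}$$

**Step 3: an approximate kernel.** Write $\ell=r(\omega)$. We construct a measurable family of continuous maps $R(\omega):U(\omega)\to V_\ell(\omega)$ with
$$J_\ell(R(\omega)v,v)\le\sqrt{4\ell+1}\,|v|.\tag{10}$$

*General $X$.* By (9), there is a first elementary sequence $y^j$ with $J_\ell(y^j,e_j)<1$. For $|v|=1$ put
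$$t_j=2^{-j}\big(e^{-\gamma\ell}-|v-e_j|\big)_+,\qquad Rv=\frac{\sum_jt_jy^j}{\sum_jt_j},$$
and extend $R$ by positive homogeneity. The denominator is positive by density, and the $y^j$ are bounded uniformly in $j$. So $R$ is continuous and measurable. If $t_j>0$, then $J_\ell(y^j,v)\le2$. Convexity gives (10).

*Hilbert $X$.* Let $Rv$ instead minimize
$$Q(y,v)=e^{-4\ell}\sum_n|y_n|^2+e^{2\gamma\ell}\sum_n|(Ly-\delta_0v)_n|^2$$
over $y\in V_\ell(\omega)$. This least-squares problem has a unique solution, which is bounded and linear in $v$. There are at most $4\ell+1$ nonzero terms, so $Q\le J_\ell^2\le(4\ell+1)Q$. By (9), $Q(Re_j,e_j)<1$ for all $j$. Density gives $Q(Rv,v)\le|v|^2$, and (10) follows.

To check measurability, let $v$ be a section and choose the first elementary sequence whose $Q$-value is within $1/k$ of the infimum. These choices are measurable. They converge to $Rv$ as $k\to\infty$, because
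$$Q(y,v)-Q(Rv,v)\ge e^{-4\ell}\sum_n|y_n-(Rv)_n|^2.$$

**Step 4: removing the error.** Put $\lambda=\gamma/4$ and $[y]_t=\sum_ne^{t|n|}|y_n|$. Both $Rv$ and $LRv$ are supported in $[-\ell,\ell]$. So (6) and (10) give
$$[\delta_0v-LRv]_{2\lambda}\le\tfrac12|v|,\qquad[Rv]_\lambda\le e^{3r(\omega)}|v|.$$
For a finitely supported $U$-sequence $z$, define $\mathbf Rz=\sum_m\Sigma^{-m}R(\sigma^m\omega)z_m$. Since $[\Sigma^{-m}y]_t\le e^{t|m|}[y]_t$, summing over $m$ yields
$$[z-L\mathbf Rz]_{2\lambda}\le\tfrac12[z]_{2\lambda},\qquad[\mathbf Rz]_\lambda\le(e^{3r})^{[\lambda]}(\omega)\,[z]_{2\lambda}.$$
Neither inequality uses linearity of $R$. Set
$$z^0=\delta_0v,\qquad z^{k+1}=z^k-L\mathbf Rz^k,\qquad G(\omega)v=\sum_{k\ge0}\mathbf Rz^k.$$
Each $z^k$ is supported in a finite set independent of $v$, and $[z^k]_{2\lambda}\le2^{-k}|v|$. So the series converges in $[\cdot]_\lambda$, uniformly for bounded $v$. Its sum is continuous and measurable, and it is linear when $R$ is. Telescoping gives $LGv=\delta_0v$. Thus (3) holds with $K=2(e^{3r})^{[\lambda]}$, which is tempered by (9). ∎

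## 4. Linear kernels: proof of Theorem 2

The following notation is also used in Section 5. For $(c,K)$-small $f$ and $g$, put $(\mathbf fx)_n=f_{\sigma^{n-1}\omega}(x_{n-1})$, and define $\mathbf g$ likewise. Then
$$\mathcal O_f(\omega)=\{x:Lx=\mathbf fx\},\qquad K_m|(\mathbf fx-\mathbf fx')_m|\le c|x_{m-1}-x'_{m-1}|.\tag{11}$$
Choose a tempered $D\ge1$ with $D(\sigma\omega)\ge\|f_\omega\|_\infty+\|g_\omega\|_\infty$. The variable $T(\omega)=\sum_me^{-\lambda|m|}K_mD_m$ is tempered. For $0<\mu<\lambda$, the inequality $|n|\ge|m-1|-|n-m|-1$ gives
$$\sum_ne^{-\mu|n|-\lambda|n-m|}\le s(\mu)e^{-\mu|m-1|},\qquad s(\mu)=e^\mu\coth\frac{\lambda-\mu}2.\tag{12}$$

**(a)** Since $c<\tanh(\lambda/2)$, we can choose $\mu$ with $q=c\,s(\mu)<1$. For a $U$-sequence $z$ of subexponential growth, put
$$\mathcal Gz=\sum_m\Sigma^{-m}G(\sigma^m\omega)z_m .$$
The series converges coordinatewise, and $L\mathcal Gz=z$.

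For $x\in X^{\mathbb Z}$, consider the map
$$h\longmapsto\mathcal G\big(\mathbf g(x+h)-\mathbf fx\big).$$
Its values are $U$-sequences bounded by $(T_n)$. By linearity of $\mathcal G$, (11) and (12), it is a $q$-contraction of $E_\mu$. For fixed $h$, dominated convergence shows that it is continuous in $x$ for the product topology. Its fixed point $h(x)$ is therefore continuous in $x$. It is also measurable, being a limit of Picard iterates.

Put $H_\omega x=x+h(x)$. This is the unique $y\in x+E_\mu$ such that
$$y-\mathcal G\mathbf gy=x-\mathcal G\mathbf fx.\tag{13}$$
Exchanging $f$ and $g$ gives the inverse, so $H_\omega$ is a homeomorphism of $X^{\mathbb Z}$. Uniqueness in (13) gives $H_{\sigma\omega}\Sigma=\Sigma H_\omega$. Applying $L$ to (13) gives $Ly-\mathbf gy=Lx-\mathbf fx$. Thus $H_\omega$ maps $\mathcal O_f(\omega)$ onto $\mathcal O_g(\omega)$, and it satisfies (1).

Now assume a tempered dichotomy on $U$, with constants $(K',\lambda')$. A subexponential $U$-sequence $u$ with $Lu=0$ vanishes, because as $k\to\infty$,
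$$|Pu_n|\le K'_{n-k}e^{-\lambda'k}|u_{n-k}|\to0,\qquad|(I-P)u_n|\le K'_{n+k}e^{-\lambda'k}|u_{n+k}|\to0.$$
If $y$ is the image of $x\in\mathcal O_f(\omega)$ under any conjugacy, the difference of the two sides of (13) is such a sequence. Hence $y=H_\omega x$.

**(b)** Let $a=e^{-\lambda}$ and $c=(1-a)/(1+a)=\tanh(\lambda/2)$. On $X=U=\mathbb R^2$ use the norm
$$|(\xi,\eta)|=\max\{|\xi+\eta|,\ |\xi|/K,\ |\eta|/K\}.$$
The constant cocycle $A=\operatorname{diag}(a,a^{-1})$ has a dichotomy with constants $(K,\lambda)$. Let
$$f(\xi,\eta)=c\,\chi(\xi+\eta)\,(1,-1),\qquad\chi(t)=\max\{-1,\min\{t,1\}\}.$$
Then $f$ is bounded and $\operatorname{Lip}f\le c/K$.

The map $A^{-1}(A+f)$ preserves each line parallel to $(a^{-1},-a)$. On it, the coordinate $t=\xi+\eta$ is sent to $t+c(a^{-1}-a)\chi(t)$. So $A+f$ is a homeomorphism.

Every point $t(1,a)/(1+a)$ with $|t|\le1$ is fixed by $A+f$. A conjugacy from $f$ to $0$ would send these points to distinct subexponential orbits of $A$. The only such orbit is zero, so no conjugacy exists.

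**(c)** As in [BD], use the norms $|v|_\omega=\sup_ne^{-\rho|n|}|\mathcal A(\omega,n)v|$, which satisfy $|v|\le|v|_\omega\le Z(\omega)|v|$. In these norms, $A$ and $A^{-1}$ have norm at most $e^\rho$, and $f,g$ are $c_0$-Lipschitz.

If $c_0<e^{-\rho}$, the contraction principle shows that $A+f$ and $A+g$ are homeomorphisms. They and their inverses have Lipschitz constant at most $e^{\rho'}:=(e^{-\rho}-c_0)^{-1}$. So orbits $x,x'\in\mathcal O_f(\omega)$ satisfy
$$|x_m-x_m'|\le Z(\omega)e^{\rho'|m|}|x_0-x_0'|.$$
Fix $\mu\in(\alpha\rho,\lambda)$. Choose $c_0$ so small that $q=c_0s(\mu)<1$ and $2\beta:=\mu-\alpha\rho'>0$.

Let $d\le c_0/Z$ be a measurable bound for the Lipschitz constants of $f_{\sigma^{-1}\omega}$ and $g_{\sigma^{-1}\omega}$. Comparing the two fixed-point equations and using (12),
$$\|h(x)-h(x')\|_\mu\le\frac{2s(\mu)}{1-q}\sum_me^{-\mu|m|}K_{m+1}\min\{d_{m+1}|x_m-x_m'|,\ D_{m+1}\}.$$
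Since $\min\{t,D\}\le Dt^\alpha$, we get $|h(x)_0-h(x')_0|\le C(\omega)|x_0-x_0'|^\alpha$, where
$$C(\omega)=\frac{2s(\mu)}{1-q}\,Z(\omega)\sum_me^{-2\beta|m|}(KDd^\alpha)_{m+1}$$
is tempered. Exchanging $f$ and $g$ treats the inverse. ∎

Since $Z(\omega)\le e^{\beta(|m|+1)}Z^{[\beta]}_{m+1}$, we have $C\le1$ whenever $KDZ^{[\beta]}d^\alpha$ is at most a sufficiently small constant. This recovers [BD, Theorem 2].

## 5. Nonlinear kernels: stable conjugacy

A nonlinear Green kernel need not be Lipschitz, so the contraction argument is unavailable. We replace points by paths of finite length and correct each increment using only the earlier ones. The resulting map is triangular, which makes it invertible. The construction is inspired by the Lyusternik–Graves iteration and by Toruńczyk's use of sequence spaces to exhibit retracts as factors [To].

**Proposition 5.** Let $X$ be any Banach space, with atoms allowed in $\Omega$. Suppose there is a Green kernel with constants $(K,\lambda)$. If $0<\mu<\lambda$ and $q=3c\,s(\mu)<1$, then any two $(c,K)$-small perturbations are stably conjugate, with factor $W_\mu$.

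*Proof.* We construct a stable conjugacy from $f$ to $0$ with measurable inverse. The general case follows by composition.

For $(p,w)\in X^{\mathbb Z}\times W_\mu$, put
$$x^k=p+w^1+\dots+w^k\quad(k\ge0),\qquad x^\infty=p+\sum_{k\ge1}w^k.$$
The change of variables $(p,w)\mapsto(x^\infty,w)$ is a homeomorphism of $X^{\mathbb Z}\times W_\mu$ that commutes with the shifts.

**Step 1: a bounded lift along the path.** Let $z^k=\mathbf fx^k$ for $k\ge0$, and $z^{-1}=0$. For each $m\in\mathbb Z$, define $U$-sequences $b^{k,m}$ by $b^{-1,m}=0$ and
$$b^{k,m}=(1-t)\,b^{k-1,m}+\Sigma^{-m}G(\sigma^m\omega)\big(z_m^k-(1-t)z_m^{k-1}\big),$$
where $t=|z_m^k-z_m^{k-1}|/(2D_m)\in[0,1]$. The argument of $G$ has norm at most $3tD_m$. Induction on $k$ gives
$$Lb^{k,m}=\delta_mz_m^k,\qquad|b_n^{k,m}|\le3K_mD_me^{-\lambda|n-m|}.$$
It follows that
$$|b_n^{k,m}-b_n^{k-1,m}|\le6tK_mD_me^{-\lambda|n-m|}=3K_me^{-\lambda|n-m|}|z_m^k-z_m^{k-1}|.$$

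Put $h^k=\sum_mb^{k,m}$, so that $h^{-1}=0$. For $k\ge0$,
$$Lh^k=\mathbf fx^k,\qquad h_n^k\in U_n,\qquad|h_n^k|\le3T_n.\tag{14}$$
By (11) and (12),
$$\|h^k-h^{k-1}\|_\mu\le q\|w^k\|_\mu\qquad(k\ge1).\tag{15}$$
The element $h^k\in E_\mu$ depends only on $(p,w^1,\dots,w^k)$. The dependence is continuous, by dominated convergence.

**Step 2: a triangular homeomorphism.** Define $\Psi_\omega(p,w)=(p,\tilde w)$ by
$$\tilde w^{k+1}=w^{k+1}-(h^k-h^{k-1})\qquad(k\ge0).\tag{16}$$
Given $(p,\tilde w)$, these equations determine $w^1,w^2,\dots$ successively. Each $w^k$ is a continuous function of $(p,\tilde w^1,\dots,\tilde w^k)$.

By (15), for every $N\ge1$,
$$\sum_{k>N}\|\tilde w^k\|_\mu\le2\sum_{k\ge N}\|w^k\|_\mu,\qquad(1-q)\sum_{k>N}\|w^k\|_\mu\le q\|w^N\|_\mu+\sum_{k>N}\|\tilde w^k\|_\mu.\tag{17}$$
The second inequality is obtained first for finite sums, so it does not presuppose $w\in W_\mu$. Thus $w\in W_\mu$ if and only if $\tilde w\in W_\mu$, and $\Psi_\omega$ is a bijection.

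The first right-hand side in (17) is continuous in $(p,w)$, and the second is continuous in $(p,\tilde w)$. At each point both tend to zero as $N\to\infty$. Hence, for $\Psi_\omega$ and for its inverse, the tail of the output can be made uniformly small on a neighbourhood of any given input. Each component is continuous, so both maps are continuous.

The recursive formulas show that $\Psi_\omega^{\pm1}$ are measurable families and that $\Psi_{\sigma\omega}(\Sigma\times\Sigma)=(\Sigma\times\Sigma)\Psi_\omega$.

**Step 3: endpoints.** By (15), $h^k$ converges in $E_\mu$ to some $h^\infty$. Summing (16), the new endpoint is $\tilde x^\infty=x^\infty-h^\infty$. Passing to the limit in (14) gives
$$L\tilde x^\infty=Lx^\infty-\mathbf fx^\infty.$$
In the coordinates $(x^\infty,w)$, the homeomorphism $\Psi_\omega$ therefore maps $\mathcal O_f(\omega)\times W_\mu$ onto $\mathcal O_0(\omega)\times W_\mu$. By (14), it satisfies (1) with the bound $3T$. ∎

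*Proof of Corollary 3.* By [DP, Theorem 3.2], an invertible operator $A$ with shadowing admits a continuous homogeneous map $C:X\to X$ and constants $K\ge1$, $\lambda>0$ such that
$$|A^nCv|\le Ke^{-\lambda n}|v|,\qquad|A^{-n}(v-Cv)|\le Ke^{-\lambda n}|v|\qquad(n\ge0).$$
Put $G_n=A^nC$ for $n\ge0$ and $G_n=-A^n(I-C)$ for $n<0$. This is a Green kernel over a one-point base, with $U=X$. Apply Proposition 5, also taking $\operatorname{Lip}f<\|A^{-1}\|^{-1}$ so that $A+f$ is a homeomorphism. ∎

## 6. Proof of Theorem 1

**Necessity of admissibility.** Let $z$ be a tempered section. The perturbations $f=0$ and $g_\omega\equiv z(\sigma\omega)$ have Lipschitz constant zero. Given a conjugacy between them, let $x(\omega)=H_\omega(0)$. Given a stable conjugacy, let $x(\omega)$ be the first component of the image of $(0,0)$. In both cases $x(\omega)\in\mathcal O_g(\omega)$ and $x(\sigma\omega)=\Sigma x(\omega)$. By (1), $u(\omega)=x(\omega)_0$ is a tempered section, and it solves (2).

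**Parts (a) and (b).** Admissibility gives a Green kernel by Proposition 4, and a linear one in the Hilbert case. A linear kernel gives linearizability by Theorem 2(a). Any kernel gives stable linearizability by Proposition 5. With the preceding paragraph, this closes both cycles of implications.

**Part (c).** A tempered dichotomy gives unique linearizability by Theorem 2(a).

Assume unique linearizability. Admissibility was shown above. If a tempered section $u$ solves (2) with $z=0$, then $x\mapsto x+(u(\sigma^n\omega))_n$ is a conjugacy from $0$ to $0$. It must be the identity, so $u=0$. This proves unique admissibility.

Finally, assume unique admissibility, and take $G$ from Proposition 4.

*Claim.* Let $y(\omega)$ be a measurable family of $U$-sequences with $L_\omega y(\omega)=0$ and $\sup_ne^{\lambda|n|}|y_n(\omega)|<\infty$. Then $y=0$ a.e.

Suppose not. Then there are $i\in\mathbb Z$, $\eta>0$ and a set $B$ of positive measure on which $|y_i|\ge\eta$ and $|y_n|\le\eta^{-1}e^{-\lambda|n|}$ for all $n$. Choose $N$ with $\sum_{|m-i|>N}e^{-\lambda|m|}<\eta^2$, and shrink $B$ to an $N$-separated set of positive measure. The bounded section
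$$u(\omega)=\sum_m\mathbf 1_B(\sigma^{-m}\omega)\,y_m(\sigma^{-m}\omega)$$
solves (2) with $z=0$. It is nonzero on $\sigma^iB$, where the term $m=i$ dominates the sum of the others. This contradicts unique admissibility and proves the claim.

Put $P=G_0$. For sections $v$ and $v'$, the claim applies to each of the families
$$G(v+v')-Gv-Gv',$$
$$G(Pv)-\mathbf 1_{\{n\ge0\}}Gv,$$
$$G(\omega)v-\delta_0v-\Sigma^{-1}G(\sigma\omega)\big(A(\omega)v\big).$$
Let $v$ and $v'$ range over the countably many sections $ke_j$. By continuity, for a.e. $\omega$ all three expressions vanish for all vectors in $U(\omega)$.

The first identity shows that $G(\omega)$ is additive, hence linear. The second gives $P^2=P$. The third, at $n=1$ and $n=0$, together with (3), gives
$$A(\omega)P(\omega)=P(\sigma\omega)A(\omega),$$
$$I-P(\omega)=-G_{-1}(\sigma\omega)A(\omega),\qquad I-P(\sigma\omega)=-A(\omega)G_{-1}(\sigma\omega).\tag{18}$$
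By (3), $G_n(\omega)=\mathcal A(\omega,n)P(\omega)$ for $n\ge0$. For $n<0$, invariance of $P$ and (3) give
$$P(\sigma^n\omega)G_n(\omega)v=G_k(\sigma^{n-k}\omega)\,G_{n-k}(\omega)v\longrightarrow0\qquad(k\to\infty).$$
So $G_n(\omega)$ takes values in $\ker P(\sigma^n\omega)$ when $n<0$. By (18), $A(\omega)$ therefore maps $\ker P(\omega)$ bijectively onto $\ker P(\sigma\omega)$. Equation (3) now gives $G_n=-\mathcal A(\omega,n)(I-P)$ for $n<0$. Thus $G$ has the form (4), which is a tempered dichotomy on $U$. ∎
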